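\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Backbending of the caloric curve at constant magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The microcanonical caloric curve of the Ising model with fixed magnetization is determined, energy level by energy level, near the coexistence line. We prove that it bends back in all sufficiently large periodic systems, in every dimension $d\ge2$ and for every magnetization density $0<m_0<1$. The curve contains a logistic step on which the specific heat is negative. The latent heat per spin vanishes as $L^{-d/(d+1)}$ and the depth of the convex intruder grows as $L^{d(d-1)/(d+1)}$, both with explicit amplitudes. We also obtain the shape of the canonical specific heat peak, and show that fixing the energy stabilizes droplets which are too small to be stable at fixed temperature.
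\end{abstract}

\section{Introduction}

The Ising model with fixed magnetization (IMFM) describes a lattice gas with a given number of particles in a closed volume. It is used for adatoms on surfaces, for nuclear fragmentation and for the condensation of a vapour. When the energy is lowered through the coexistence line, the minority spins condense. In a finite system this leaves a trace in the density of states, which is the subject of this paper.

Pleimling and H\"uller \cite{PH} computed the microcanonical caloric curve of the IMFM by Monte Carlo methods in two and three dimensions. For large linear sizes $L$ they found the backbending typical of a first order transition. Their data left two questions open: whether backbending occurs for every $m_0\neq0$, and how the latent heat behaves as $L\to\infty$. Kastner \cite{Kas} then concluded that the transition of the infinite two-dimensional system is continuous. Gulminelli et al.\ \cite{Gul} argued, from simulations and a liquid drop model, that the latent heat vanishes as a power of the size.

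The mechanism is a competition between bulk fluctuations and a droplet \cite{BK,BCK1,NH,Bin}. Biskup, Chayes and Koteck\'y expressed it as a variational problem \cite{BCK1}, which they justified rigorously in two dimensions at fixed temperature \cite{BCK2}. That theorem is the closest rigorous result. Expansions of the variational problem, supported by simulations, have given the exponents of the shift and rounding at fixed density \cite{ZJ} and of the barrier \cite{ZSJ}. A microcanonical version was studied for the Potts model \cite{NIW}.

Results at fixed temperature do not determine the caloric curve. To leading order they see only the concave envelope of the entropy. Moreover, the microcanonical temperature compares neighbouring energy levels, and the effect in question changes the ratio of their degeneracies only by a factor $1+O(L^{-d/(d+1)})$.

Here we answer both questions of \cite{PH} by determining the curve itself. Put $R=L^{d/(d+1)}$. For all $d\ge2$ and $0<m_0<1$ we prove that there is a level $E_L$ near which the unsmoothed microcanonical inverse temperature satisfies
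\[
\beta^*(E)=\beta^*(E_L)+\frac{\delta}{2R}\tanh\frac{\delta\,(E-E_L)}{2R}+o(1/R),
\qquad E-E_L=O(R),
\]
with an explicit $\delta>0$. Thus the temperature falls as the energy rises. Theorem~\ref{T1} gives the curve uniformly on the much wider scale $R^d$, together with the entropy and its second difference. No low temperature assumption is made.

Section 2 develops the method, which combines a large deviation estimate with a counting identity for neighbouring levels. Section 3 treats the caloric curve, the negative specific heat and the double tangent. Droplets and the canonical specific heat are discussed in Section 4, and Section 5 contains our conclusions.

\section{Method}

We work on the torus $(\mathbb Z/L\mathbb Z)^d$ with $N=L^d=R^{d+1}$ spins. The dimension $d\ge2$ and $m_0\in(0,1)$ are fixed, $L\to\infty$, and $\gamma=(d-1)/d$. Distances are taken in the maximum norm, and $c,C$ denote positive constants independent of $L$. The energy is
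\[
H=\sum_z h_z(\sigma),\qquad h_z(\sigma)=-\tfrac12\sum_{z'\sim z}\sigma_z\sigma_{z'} .
\]
Let $g(E,M)$ be the number of configurations with energy $E\in-dN+4\mathbb Z$ and magnetization $M\in N+2\mathbb Z$. We fix admissible values $M_L=m_0N+o(R^d)$.

The spontaneous magnetization increases continuously from $0$ to $1$ on $[\beta_c,\infty)$ \cite{Yang,ADS,Bod06}. Let $\beta_0$ be the point where it equals $m_0$. In the plus state at $\beta_0$, put
\[
e_0=\langle h_0\rangle,\quad
\nu=\sum_z\langle h_0;h_z\rangle,\quad
\chi=\sum_z\langle\sigma_0;\sigma_z\rangle,\quad
\kappa=-\sum_z\langle h_0;\sigma_z\rangle,\quad
a=1-\frac{\kappa^2}{\nu\chi}.
\]
The covariance matrix per spin of energy and magnetization, and the associated Gaussian rate, are
\[
\Sigma=\begin{pmatrix}\nu&-\kappa\\-\kappa&\chi\end{pmatrix},\qquad
Q(x,y)=\frac{\chi x^2+2\kappa xy+\nu y^2}{2a\nu\chi}.
\]

\paragraph{Switches and droplet volume.}
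A \emph{cell} is a translate of $\{0,\dots,4\}^d$ by a vector of $5\mathbb Z^d$ that fits into $\{0,\dots,L-1\}^d$. Its \emph{core} is the corresponding translate of $\{1,2,3\}^d$. A cell shows pattern $0,1,2$ or $3$ if its set of minus spins is, respectively,
\[
\begin{array}{ll}
0:\ \{(1,1,\dots,1),(2,1,\dots,1)\},\qquad&1:\ \{(1,1,\dots,1),(3,1,\dots,1)\},\\[2pt]
2:\ \{1,2\}^d,&3:\ \{1,2\}^d\setminus\{(1,\dots,1)\}.
\end{array}
\]
The switch $0\to1$ changes $(E,M)$ by $(4,0)$, and the switch $2\to3$ changes it by $(0,2)$. At $\beta_0$, each pattern has probability at least $c$, whatever the spins outside the cell.

This shows that $a>0$. Indeed, condition the plus state on everything except which member of its pair each such cell shows. The energy and magnetization of a large cube become independent, with mean variances proportional to the volume. Hence $\Sigma$ is positive definite. By Griffiths' inequality all terms of $\kappa$ are nonnegative, and the term $z=0$ equals $m_0(d+e_0)>0$. Therefore
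\[
\kappa>0,\qquad 0<a<1 .
\]

Put $r=\lceil\ln^2L\rceil$ and $\ell=r^{d+2}$. Cut each coordinate circle into intervals of length $\ell$ or $\ell+1$; their products are the \emph{blocks}. Let $F$ be the set of sites outside all cores. Let $\cV$ be the union of the blocks $B$ with $\sum_{B\cap F}\sigma_z<0$. The \emph{droplet volume} $V=|\cV|$ is the volume occupied by the minus phase. Because only $F$ is used, switches do not change $V$. Our scaled variables are
\[
X=\frac{H-e_0N}{R^d},\qquad Y=\frac{\sum_z\sigma_z-m_0N}{R^d},\qquad U=\frac{2m_0V}{R^d}.
\]

\paragraph{Known results.}
Let $\phi$ be the random-cluster measure on $\mathbb Z^d$ with $q=2$ and $p=1-e^{-2\beta_0}$. Let $\phi^\xi_\Lambda$ be its version in $\Lambda$ with boundary condition $\xi$, where $0$ means free and $1$ means wired. Their basic properties are in \cite{Gri}. Write $\Lambda_k(z)=z+[-k,k]^d$ and $\Lambda_k=\Lambda_k(0)$. We use four facts, all valid for $d\ge2$ and every $\beta_0>\beta_c$.

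\begin{itemize}
\item[(K1)] The probabilities under $\phi^1_{\Lambda_k}$ and $\phi^0_{\Lambda_k}$ that a given edge at the origin is open differ by at most $Ce^{-ck}$. Truncated correlations of local observables decay exponentially under $\phi$ and in the plus state. See \cite[Theorem 1.1, Lemma 1.2, Corollary 1.4]{DGR}, and \cite{Ale} with duality for $d=2$.

\item[(K2)] With $\phi$-probability at least $1-Ce^{-ck}$, the box $\Lambda_k$ is \emph{good}: the configuration in it has a cluster which touches all faces and contains every open path in $\Lambda_k$ of diameter at least $k$.

\item[(K3)] For fixed $\varepsilon>0$, with $\phi$-probability at least $1-Ce^{-ck^{d-1}}$, the configuration in $\Lambda_k$ has a cluster of at least $(m_0-\varepsilon)|\Lambda_k|$ sites. For (K2) and (K3) see \cite{Pis} with \cite{Bod05,Bod06}, and \cite{CM} for $d=2$.

\item[(K4)] Let $w>0$ be $\beta_0$ times the surface free energy of the Wulff crystal of unit volume. For the Ising measure $\mu^+_\Lambda$ in a cube of side $n$ with plus boundary condition, and all small $\alpha>0$,
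\[
n^{1-d}\ln\mu^+_\Lambda\Big(\sum_\Lambda\sigma_z\le m_0(1-2\alpha)n^d\Big)\longrightarrow-w\alpha^\gamma .
\]
See \cite{Iof} for $d=2$, and \cite{Bod99,CP} with \cite{Bod05,Bod06} for $d\ge3$.
\end{itemize}

The crossing clusters of two good boxes with neighbouring centres share a path. Hence, if $\Lambda_k(z)$ is good for all $z$ in a connected set $A$, then all open paths that start in $A$ and travel a distance $k$ are connected within the $k$-neighbourhood of $A$. We call this \emph{local uniqueness}. Applied to concentric boxes, (K2) also shows that the origin lies in a finite cluster of diameter at least $k$ with probability at most $Ce^{-ck}$.

Let $\PP$ be the Edwards--Sokal coupling of edges $\omega$ and spins $\sigma$ on the torus at $\beta_0$, with no constraint on $M$. Let $Z$ be the corresponding Ising partition function. To assign signs locally, give every site an independent \emph{mark}, consisting of a uniform label in $[0,1]$ and a fair sign. Each cluster takes the sign of its site of smallest label.

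Call a cluster \emph{large} if its diameter is at least $r$. Let $\theta_z$ be the indicator that $z$ is in a large cluster, and put
\[
\zeta_z=(1-\theta_z)\sigma_z,\qquad \tau^\pm_z=\zeta_z\pm\theta_z .
\]
Thus $\tau^\pm$ is obtained from $\sigma$ by giving all large clusters the sign $\pm$. We call $\theta_z$, $\zeta_z$ and $h_z(\tau^\pm)$ the \emph{local variables}. They depend only on the edges and marks in $\Lambda_{r+1}(z)$. Under $\phi$, the field $\tau^+$ differs from a sample of the plus state only on large finite clusters. So the means of the local variables are $m_0$, $0$ and $e_0$, up to $O(e^{-cr})$. An event is \emph{negligible} if its probability is $O(e^{-KR^{d-1}})$ for every $K$.

\paragraph{Bulk fluctuations.}
The first lemma is a finite volume form of ratio mixing. The idea of its proof is from Alexander \cite{Ale}.

\begin{lemma}\label{L1}
Let $\Lambda$ be a box with sides at most $L/2$, and $\Lambda^+$ its $4r$-neighbourhood. Uniformly in $\xi$ and in the configuration $\omega_\Lambda$,
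\[
\phi^\xi_{\Lambda^+}(\omega_\Lambda)=(1+O(N^{-2}))\,\phi(\omega_\Lambda).
\]
\end{lemma}

\begin{proof}
Write $\phi^\xi=\phi^\xi_{\Lambda^+}$, and let $\Gamma$ be the shell of sites at distance between $r$ and $3r$ from $\Lambda$. On the edges of $\Lambda^+$ not in $\Lambda$, the four measures $\phi$, $\phi^\xi$, $\phi(\cdot|\omega_\Lambda)$ and $\phi^\xi(\cdot|\omega_\Lambda)$ lie stochastically between the free and the wired measure. By (K1) and monotone coupling, their marginals on $\Gamma$ are within total variation distance $\epsilon_L=CNe^{-cr}$ of each other.

Apply local uniqueness to the sites at distance $2r$ from $\Lambda$. With $\phi$-probability $1-o(1)$, at most one cluster of $\omega_\Gamma$ joins the two rims of $\Gamma$. By Markov's inequality, some such $\omega_\Gamma$ has the same probability under all four measures, up to factors $1+O(\epsilon_L)$. Given this $\omega_\Gamma$, the exterior creates no new connection between sites of the inner rim. Hence $\phi^\xi(\omega_\Lambda|\omega_\Gamma)=\phi(\omega_\Lambda|\omega_\Gamma)$, and Bayes' formula gives
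\[
\frac{\phi^\xi(\omega_\Lambda)}{\phi(\omega_\Lambda)}
=\frac{\phi^\xi(\omega_\Gamma)}{\phi(\omega_\Gamma)}\,
\frac{\phi(\omega_\Gamma|\omega_\Lambda)}{\phi^\xi(\omega_\Gamma|\omega_\Lambda)}=1+O(\epsilon_L).\qedhere
\]
\end{proof}

By successive conditioning, boxes at mutual distance greater than $5r$ carry independent samples of $\phi$, up to a factor $1+o(1)$ in every probability. In the same sense they are independent of the exterior of their $4r$-neighbourhoods. This holds on the torus, and in a wired cube containing those neighbourhoods. We use it to study the background fluctuation
\[
G=R^{-d}\sum_z\big(h_z(\tau^+)-e_0,\ \tau^+_z-m_0\big).
\]

\begin{lemma}\label{L2}
(a) For a local variable $f_z$ with $\phi$-mean $\bar f$, a set of sites $A$ and real $s$,
\[
\EE\exp\Big(s\sum_A(f_z-\bar f)\Big)\le2\exp(Cr^ds^2|A|).
\]
Hence the sum exceeds $y$ in modulus with probability at most $4\exp(-cy^2/(r^d|A|))$.

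(b) $G$ satisfies a large deviation principle with speed $R^{d-1}$ and rate $Q$.

(c) For every real $t$ there is $C_t$ with $\EE\exp(tR^{d-1}X)\le\exp(C_tR^{d-1})$.
\end{lemma}

\begin{proof}
(a) Split $A$ into $O(r^d)$ classes, each with mutual distances greater than $10r$. Use H\"older's inequality between the classes, and Lemma~\ref{L1} with Hoeffding's bound within each class.

(b) Fix $s\in\mathbb R^2$ and consider $\ln\EE\exp(R^{d-1}s\cdot G)$. There are $O(Nr/\ell)$ sites within distance $10r$ of a block boundary. By (a), the logarithmic moment generating function of their contribution, at any fixed multiple of $s$, is
\[
O\big(1+r^{d+1}N/(\ell R^2)\big)=o(R^{d-1}).
\]
The remaining parts of the blocks decouple by Lemma~\ref{L1}. The sum over one such part is $O(\ell^d)=o(R)$, and by (K1) its variance in the direction $s$ is $\ell^d(s\cdot\Sigma s+o(1))$. A second order expansion therefore gives the total $R^{d-1}(\frac12s\cdot\Sigma s+o(1))$. H\"older's inequality, in both directions and with one exponent tending to $1$, shows that the boundary sites do not change this value. The G\"artner--Ellis theorem now applies.

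(c) The argument for (b) also applies to the number $|\omega|$ of open edges. An edge is open with $\phi$-probability $p(d-e_0)/(2d)$. So, for bounded $s$,
\[
\ln\EE e^{s|\omega|/R}\le \frac{sp(d-e_0)N}{2R}+O(R^{d-1}).
\]
The Ising partition function at $\beta$ is $e^{-\beta dN}\sum_\omega(e^{2\beta}-1)^{|\omega|}2^{k(\omega)}$, where $k(\omega)$ counts clusters. Comparing $\beta_0-t/R$ with $\beta_0$ gives $\EE e^{tH/R}=e^{tdN/R}\,\EE e^{s|\omega|/R}$ with $s=-2t/p+O(1/R)$. The claim follows because $N/R^2=R^{d-1}$.
\end{proof}

\paragraph{The minus phase.}
The blocks play the role of the phase labels of \cite{BIV}. Let $D$ be the set of sites in large clusters of sign $-$. Let $\partial\cV$ be the set of edges between $\cV$ and its complement.

\begin{lemma}\label{L3}
There is an event $\cR$ with negligible complement on which $|D|\le V+o(R^d)$ and
\begin{equation}\label{dec}
(X,Y+U)=G+o(1+U).
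\end{equation}
On $\cR$, uniformly over cubes $\Lambda$ of side $O(R)$, the following are all $o(R^d)$:
\begin{equation}\label{cube}
\sum_\Lambda(f_z-\bar f),\quad\sum_\Lambda(h_z(\sigma)-e_0),\quad
\sum_\Lambda(\sigma_z-m_0)+2m_0|\cV\cap\Lambda|,\quad|D\cap\Lambda|-m_0|\cV\cap\Lambda| .
\end{equation}
Here $f$ is any local variable. Reversing the signs of all large clusters preserves $\cR$ and $G$, and on $\cR$ it turns $V$ into $N-V+o(R^d)$. Finally, with $c$ independent of $K$,
\begin{equation}\label{per}
\PP(|\partial\cV|\ge KR^{d-1})\le2e^{-cKR^{d-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose each block carries a bad event, determined within distance $10\ell$ of it, of $\phi$-probability at most $e^{-s}$ with $s\ge cr$. Any $k$ blocks include $k/C$ blocks at mutual distance greater than $30\ell$. Lemma~\ref{L1} and a union bound give
\begin{equation}\label{count}
\PP(\text{at least $k$ bad events occur})\le2(Ne^{-s})^{k/C}\le2e^{-csk}.
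\end{equation}

Call a block $B$ \emph{regular} if two conditions hold. First, $\Lambda_{\lfloor r/2\rfloor}(z)$ is good for all $z$ within distance $1$ of $B$. Second, $|\sum_A(f_z-\bar f)|\le|B|/r$ for every local variable and for $A=B$ and $A=B\cap F$. By (K2) and Lemma~\ref{L2}(a), a block is irregular with probability at most $e^{-cr}$. Let $\cR$ be the event that at most $R^{d-1}$ blocks are irregular. Its complement is negligible by (\ref{count}).

By local uniqueness, exactly one large cluster comes within distance $1$ of a regular block. If its sign is $\pm$, then $\sigma=\tau^\pm$ there. Since $|B\cap F|\ge|B|/4$, the block belongs to $\cV$ exactly when the sign is $-$. Its energy and magnetization per site are $e_0+O(1/r)$ and $\pm m_0+O(1/r)$. On $\cR$, the irregular blocks and the blocks cut by the boundary of $\Lambda$ have total volume $O(\ell^dR^{d-1})=o(R^d)$. Summing over blocks proves all claims except (\ref{per}).

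For (\ref{per}), let $\Lambda$ be a cube of radius $2\ell$ containing $B$ and its neighbouring blocks, and fix a small $\varepsilon$. By (K3) and Lemma~\ref{L2}(a), the following holds except with probability $e^{-c\ell^{d-1}}$. The cube has a cluster of at least $(m_0-\varepsilon)|\Lambda|$ sites. Also, the sums of $\theta_z-m_0$ and of $\zeta_z$, over $\Lambda$ and over $B'\cap F$ for each of these blocks $B'$, are at most $\varepsilon|\Lambda|$ in modulus.

Other large clusters then cover at most $2\varepsilon|\Lambda|$ sites of $\Lambda$. Hence $\sum_{B'\cap F}\sigma_z$ is within $6\varepsilon|\Lambda|$ of $\pm m_0|B'\cap F|$, with the same sign for all $B'$. So no edge of $\partial\cV$ touches $B$. Now apply (\ref{count}) with $s=c\ell^{d-1}$ and $k=cK(R/\ell)^{d-1}$.
\end{proof}

Put $W=w/(2m_0)^\gamma$. The next result says that the costs of the background and of the droplet add.

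\begin{proposition}\label{P4}
At speed $R^{d-1}$, the triple $(X,Y,U)$ satisfies the large deviation lower bound on open subsets, and the upper bound on compact subsets, of $\mathbb R^2\times[0,\infty)$. The rate is $Q(x,y+u)+Wu^\gamma$.
\end{proposition}

\begin{proof}
By (\ref{dec}), it suffices to prove these bounds for $(G,V/R^d)$ with rate $Q(\mathbf q)+wv^\gamma$.

\emph{Step 1: one cube.} Let $\Lambda$ be a cube of side $(\rho+o(1))R$ with inner boundary $\partial\Lambda$. Fix $y>0$ and let $j=O(R^{d-1})$. Let $\cE(\Lambda,y,j)$ be the event that some union $D'$ of clusters of $\omega_\Lambda$ satisfies
\[
|D'|\ge m_0yR^d,\qquad|D'\cap\partial\Lambda|\le j,
\]
and that all clusters of $D'$ avoiding $\partial\Lambda$ are large and have sign $-$. This event depends only on the edges and marks in $\Lambda$. We claim that, if $y/\rho^d$ is small,
\begin{equation}\label{one}
\phi(\cE(\Lambda,y,j))\le\exp\big(Cj-(wy^\gamma-o(1))R^{d-1}\big),
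\end{equation}
with $C$ depending only on $d$ and $p$.

By Lemma~\ref{L1} we may replace $\phi$ by the wired measure in the $10r$-neighbourhood $\Lambda'$ of $\Lambda$, coupled to $\mu^+_{\Lambda'}$. Condition on $\omega_\Lambda$ and on the signs of the clusters avoiding $\partial\Lambda$, and choose $D'$ from these data. With conditional probability at least $(1-p)^{dj}2^{-j}$, all edges from $D'$ to the outside of $\Lambda$ are closed and all of $D'$ has sign $-$.

The small clusters of $D'$ cover at most $jr^d=o(R^d)$ sites. On the rest of $D'$ we then have $\sigma=\tau^+-2$, and $\sigma\le\tau^+$ throughout $\Lambda$. Thus
\[
\sum_{\Lambda'}\sigma_z\le\sum_\Lambda\tau^+_z-2m_0yR^d+o(R^d).
\]
Lemma~\ref{L2}(a) holds for $A=\Lambda$ in the wired cube, with the same proof. It bounds the sum on the right by $m_0|\Lambda|+R^d/r$ outside a negligible event. Now (K4) gives (\ref{one}).

\emph{Step 2: upper bound.} For a closed ball $O\subset\mathbb R^2$ and $v>0$ we show that
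\begin{equation}\label{up}
\limsup R^{1-d}\ln\PP\big(G\in O,\ vR^d\le V\le2N/3\big)\le-\inf_OQ-wv^\gamma .
\end{equation}
At $v=0$ the upper bound is Lemma~\ref{L2}(b).

Fix $K$ large, then $\eta$ small, then $\rho$ large. By Lemma~\ref{L3} we may work on $\cR\cap\{|\partial\cV|\le KR^{d-1}\}$. The isoperimetric inequality on the torus gives $V\le K'R^d$, where $K'$ depends only on $K$ and $d$.

Since $R=o(L)$, there is an array of cubes of side $(\rho+o(1))R$, at mutual distance greater than $20r$, which covers all but a fraction $o(1)$ of the torus. We choose where to cut by averaging, as in the minimal section argument \cite{Bod99,BIV}. By Markov's inequality, one of the $N$ translates of the array leaves only $o(R^d)$ sites of $\cV$ uncovered and has at most
\[
j=\lceil CK'R^{d-1}/\rho\rceil
\]
sites of $D$ on the boundaries of its cubes.

Call a cube of this translate \emph{heavy} if it contains at least $\eta R^d$ sites of $\cV$. There are at most $K'/\eta$ heavy cubes. For any other cube $\Lambda$, the relative isoperimetric inequality gives
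\[
|\cV\cap\Lambda|\le\eta^{1/d}R\,|\cV\cap\Lambda|^\gamma\le C\eta^{1/d}R\;\#\{\text{edges of $\partial\cV$ in $\Lambda$}\}.
\]
So these other cubes contain at most $CK\eta^{1/d}R^d$ sites of $\cV$ in total.

For each heavy cube $\Lambda^i$, round $|\cV\cap\Lambda^i|/R^d-\eta^2$ down to a multiple $y_i$ of $\eta^2$. Then $0<y_i\le K'$ and
\[
\sum_iy_i\ge v':=v-CK\eta^{1/d}-3K'\eta .
\]
By (\ref{cube}), the set $D\cap\Lambda^i$ realizes $\cE(\Lambda^i,y_i,j)$. Let $G'$ be $G$ without the terms within distance $10r$ of the cubes $\Lambda^i$. Again by (\ref{cube}), $G'-G=o(1)$ on $\cR$.

There are only polynomially many choices, in $N$, of the cubes $\Lambda^i$ and the numbers $y_i$. For a fixed choice, $G'$ and the events $\cE(\Lambda^i,y_i,j)$ decouple by Lemma~\ref{L1}. We use Lemma~\ref{L2}(b), the bound (\ref{one}), and $\sum y_i^\gamma\ge(\sum y_i)^\gamma$. The probability of each choice is then at most
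\[
\exp\Big(-R^{d-1}\Big[\inf_OQ+w(v')^\gamma-\frac{C(K')^2}{\eta\rho}-o(1)\Big]\Big).
\]
Letting $\rho\to\infty$, $\eta\to0$ and $K\to\infty$, in this order, proves (\ref{up}).

\emph{Step 3: lower bound.} Let $O$ be the ball of radius $\varepsilon$ about $\mathbf q$. Reversing the large clusters shows that $\PP(G\in O,\,V\le2N/3)\ge\frac12\PP(G\in O,\,\cR)$. By (\ref{up}), the part with $V\ge\varepsilon R^d$ is exponentially smaller. Hence
\begin{equation}\label{low}
\PP(G\in O,\ V<\varepsilon R^d)\ge\exp\big(-(Q(\mathbf q)+o(1))R^{d-1}\big).
\end{equation}
This is the lower bound at $v=0$.

For $v>0$, take a cube $\Lambda$ of side $\lfloor\rho R\rfloor$ with $\rho$ large. Let $\mathcal A$ be the event that the blocks disjoint from $\Lambda$ contain at most $\varepsilon R^d$ sites of $\cV$, and that
\[
\Big|R^{-d}\sum_{\operatorname{dist}(z,\Lambda)>1}\big(h_z(\sigma)-e_0,\ \sigma_z-m_0\big)-\mathbf q\Big|\le6\varepsilon .
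\]
This event depends only on the spins outside $\Lambda$. By (\ref{dec}) and (\ref{cube}), $\PP(\mathcal A)$ obeys the lower bound (\ref{low}).

Given the spins outside $\Lambda$, the decreasing event $\sum_\Lambda\sigma_z\le m_0|\Lambda|-2m_0vR^d$ is at least as likely as under $\mu^+_\Lambda$. By (K4), its intersection with $\mathcal A\cap\cR$ has probability at least
\[
\exp\big(-(Q(\mathbf q)+wv^\gamma+o(1))R^{d-1}\big).
\]
On this intersection, (\ref{dec}) and (\ref{cube}) give $|G-\mathbf q|\le C\varepsilon$ and $v-o(1)\le V/R^d=O(1)$. Given $\varepsilon'>0$, the part with $V\ge(v+\varepsilon')R^d$ is exponentially smaller by (\ref{up}), once $\varepsilon$ is small enough.
\end{proof}

\paragraph{Single energy levels.}
Proposition~\ref{P4} concerns windows containing many levels. To resolve one level we count switches. The identity (\ref{bh}) below is a form of the broad histogram relation \cite{Oli}. Its combination with the Cauchy--Schwarz inequality follows Kesten's ratio argument for self-avoiding walks \cite{Kes}.

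For an interval $J\subset[0,\infty)$ of positive length, let $\Omega_J(E,M)$ be the set of configurations at $(E,M)$ with $U\in J$. Put
\[
P_J(E,M)=\frac{|\Omega_J(E,M)|\,e^{-\beta_0E}}Z,\qquad
\Psi(x,u)=Q(x,u)+Wu^\gamma,\qquad I_J(x)=\inf_{u\in J}\Psi(x,u).
\]
The index $J$ is omitted when $J=[0,\infty)$. From now on, $x=(E-e_0N)/R^d$ is the scaled value of the level $E$.

\begin{proposition}\label{P5}
Uniformly for bounded $x$,
\begin{equation}\label{loc}
\ln P_J(E,M_L)=-R^{d-1}\big(I_J(x)+o(1)\big).
\end{equation}
Uniformly on compact subsets of an open interval where $I_J$ is continuously differentiable,
\begin{equation}\label{slope}
\ln\frac{P_J(E+4,M_L)}{P_J(E,M_L)}=-\frac4R\big(I_J'(x)+o(1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $n_i$ be the number of cells showing pattern $i$. Group together the configurations that differ only by switches $0\leftrightarrow1$. Within a group, $M$, $U$ and $n_0+n_1$ are constant, and $\binom{n_0+n_1}{n_1}$ members have a given $n_1$. Taking ratios of binomial coefficients, we obtain for $k\ge1$
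\begin{equation}\label{bh}
\sum_{\sigma\in\Omega_J(E,M)}\ \prod_{i=1}^k\frac{n_0-i+1}{n_1+i}
=\#\{\sigma\in\Omega_J(E+4k,M):n_1\ge k\}.
\end{equation}
The same identity holds for $E-4k$, with $n_0$ and $n_1$ exchanged. It also holds in the $M$ direction, with $n_2$ and $n_3$. By comparison with independent trials there are $c_1,c_2>0$ such that
\begin{equation}\label{many}
\PP\big(\min_in_i<c_1N\big)\le e^{-2c_2N}.
\end{equation}

Let $f(k)=\ln P_J(E+4k,M)$, and suppose $f(0)\ge-c_2N$. By (\ref{many}), all but a fraction $e^{-c_2N}$ of $\Omega_J(E,M)$ has $\min_in_i\ge c_1N$. The case $k=1$ of (\ref{bh}) and the Cauchy--Schwarz inequality give
\[
|\Omega_J(E+4,M)|\,|\Omega_J(E-4,M)|
\ge\Big(\sum_{\Omega_J(E,M)}\sqrt{\frac{n_0n_1}{(n_0+1)(n_1+1)}}\Big)^2
\ge\Big(1-\frac CN\Big)|\Omega_J(E,M)|^2 .
\]
Thus
\begin{equation}\label{semi}
f(k+1)-2f(k)+f(k-1)\ge-C/N\qquad\text{whenever }f(k)\ge-c_2N .
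\end{equation}

Put $\Phi(E,M)=-R^{1-d}\ln P_J(E,M)$, and suppose $\Phi\le R$ at $(E,M)$. If $s=f(1)-f(0)\ge0$, induction with (\ref{semi}) gives
\[
f(k)\ge f(0)+ks-Ck^2/N,\qquad0\le k\le\lceil R^d\rceil .
\]
The induction is legitimate because the right side stays above $-c_2N$. Since $f\le0$, the last value of $k$ yields $s\le(\Phi+C)/R$. The same upper bound holds for $f(-1)-f(0)$, and the sum of the two increments is at least $-C/N$.

Consequently one step in $E$ changes $\Phi$ by at most $(\Phi+C)/R^d$. The same argument applies to a step in $M$. Along $O(R^d)$ steps, $\Phi+C$ therefore grows by at most a bounded factor. Proposition~\ref{P4} provides a level where the scaled coordinates and $\Phi$ are bounded. Hence, as a function of the scaled coordinates, $\Phi$ is bounded and Lipschitz on bounded sets, uniformly in $L$.

Now apply Proposition~\ref{P4} to the product of $J$ with a small disc about $(x,0)$. Large values of $U$ can be discarded, because by (\ref{dec}) they force $G$ to be large. The disc contains polynomially many levels, and $\Phi$ is almost constant on it. Shrinking the disc proves (\ref{loc}).

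Finally, by (\ref{semi}), $\Phi(E,M_L)-Cx^2$ is concave in $x$ on each bounded interval for large $L$. Slopes of converging concave functions converge locally uniformly where the limit is continuously differentiable. This gives (\ref{slope}).
\end{proof}

\section{The caloric curve}

We define the entropy, the inverse temperature and the specific heat directly from the density of states:
\begin{gather*}
S(E)=\ln g(E,M_L),\qquad \beta^*(E)=\frac{S(E+4)-S(E)}4,\\
S''(E)=\frac{\beta^*(E)-\beta^*(E-4)}4,\qquad C_L(E)=-\frac{\beta^*(E)^2}{S''(E)} .
\end{gather*}
The results involve the constants
\[
u_0=\Big(\frac{2\chi W}d\Big)^{\frac d{d+1}},\qquad u_*=a^{\frac d{d+1}}u_0,\qquad
x_*=-\frac{(d+1)\nu u_*}{2\kappa},\qquad\delta=\frac{\kappa u_*}{a\nu\chi}.
\]

The minimization over $u$ is that of \cite{BCK1}. For $\bar u>0$ and real $z$, put
\[
\Pi_{\bar u}(u,z)=u^2+d\,\bar u^{1+1/d}u^\gamma-2zu,\qquad u\ge0 .
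\]
By the inequality of arithmetic and geometric means, $u+d\,\bar u^{1+1/d}u^{-1/d}\ge(d+1)\bar u$, with equality only at $u=\bar u$. So the only minimizer of $\Pi_{\bar u}(\cdot,z)$ is $0$ if $z<(d+1)\bar u/2$. At $z=(d+1)\bar u/2$ the minimizers are $0$ and $\bar u$. For larger $z$ the only minimizer is the root $u>\bar u$ of
\begin{equation}\label{root}
z=u+\tfrac{d-1}2\,\bar u^{1+1/d}u^{-1/d};
\end{equation}
the other root is a local maximum. In this notation,
\begin{equation}\label{psi}
\Psi(x,u)=\frac{x^2}{2a\nu}+\frac1{2a\chi}\,\Pi_{u_*}(u,-\kappa x/\nu).
\end{equation}
For $x<x_*$, let $u(x)>u_*$ be the minimizer of $\Psi(x,\cdot)$. For $x\ge x_*$ it is convenient to set $u(x)=u_*$.

\begin{theorem}\label{T1}
Let $d\ge2$ and $0<m_0<1$. There are energy levels $E_L=e_0N+(x_*+o(1))R^d$ such that, with
\[
\pi_L(E)=\frac1{1+\exp\big(\delta(E-E_L)/R\big)},
\]
the following hold uniformly over all levels with $x=(E-e_0N)/R^d$ in a bounded set:
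\begin{align}
S(E)&=\ln Z+\beta_0E-R^{d-1}\big[I(x)+o(1)\big],\label{S0}\\
\beta^*(E)&=\beta_0-\frac1R\Big[\frac x{a\nu}+\frac{\kappa\,u(x)}{a\nu\chi}\,\pi_L(E)+o(1)\Big],\label{S1}\\
S''(E)&=\frac1{R^2}\big[\delta^2\pi_L(E)(1-\pi_L(E))+o(1)\big].\label{S2}
\end{align}
In particular, for fixed $K$ and large $L$, the specific heat is negative at every level with $|E-E_L|\le KR$. There
\[
C_L(E)=-(1+o(1))\,\frac{4\beta_0^2R^2}{\delta^2}\,\cosh^2\frac{\delta(E-E_L)}{2R}.
\]
\end{theorem}

\begin{proof}
We suppress the argument $M_L$. Equation (\ref{S0}) is (\ref{loc}).

\emph{The temperature.} By (\ref{psi}), $I$ is smooth away from $x_*$, with
\begin{equation}\label{Ip}
I'(x)=\frac x{a\nu}+\frac{\kappa\,u(x)}{a\nu\chi}\,\mathbf 1_{\{x<x_*\}} .
\end{equation}
So (\ref{slope}) gives (\ref{S1}) outside any fixed neighbourhood of $x_*$.

Near $x_*$, write $P=P_0+P_1$, corresponding to $J_0=[0,u_*/2)$ and $J_1=[u_*/2,\infty)$. On a small neighbourhood of $x_*$, (\ref{psi}) gives
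\[
I_{J_0}(x)=\Psi(x,0),\qquad I_{J_1}(x)=\Psi(x,\tilde u(x)).
\]
Here $\tilde u$ is the smooth solution of (\ref{root}), with $\bar u=u_*$ and $z=-\kappa x/\nu$, for which $\tilde u(x_*)=u_*$. It exists because the right side of (\ref{root}) has positive derivative at $u=\bar u$. Both functions are smooth across $x_*$, so (\ref{slope}) applies to $P_0$ and $P_1$ separately. For $\Theta=\ln(P_0/P_1)$ we obtain, uniformly near $x_*$,
\[
\Theta(E+4)-\Theta(E)=\frac4R\Big[\frac{\kappa\,\tilde u(x)}{a\nu\chi}+o(1)\Big]>0 .
\]

By (\ref{loc}), $R^{1-d}\Theta$ tends to $I_{J_1}-I_{J_0}$, which changes sign at $x_*$. Let $E_L$ be the first level in this neighbourhood with $\Theta\ge0$. Its scaled value tends to $x_*$, and $\Theta(E_L)=O(1/R)$. Summing increments gives $\Theta(E)=\delta(E-E_L)/R+o(1)$ for $E-E_L=O(R)$. Since $\Theta$ is increasing,
\begin{equation}\label{logi}
\frac{P_1(E)}{P(E)}=\frac1{1+e^{\Theta(E)}}=\pi_L(E)+o(1)
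\end{equation}
throughout the neighbourhood. Now insert (\ref{slope}) and (\ref{logi}) into
\[
\frac{P(E+4)}{P(E)}=\sum_{i=0,1}\frac{P_i(E)}{P(E)}\,\frac{P_i(E+4)}{P_i(E)} .
\]
This gives (\ref{S1}) with $\tilde u$ in place of $u$. The two versions agree, because $(\tilde u-u)\pi_L\to0$ uniformly.

\emph{The second difference.} The error term in (\ref{S1}) is too large to take another difference, so we return to (\ref{bh}). It suffices to consider sequences of levels along which $x$ converges and $(E-E_L)/R$ converges in $[-\infty,\infty]$. Let $\pi$, $b_0$ and $b_1$ be the limits of
\[
\pi_L(E),\qquad-\frac x{a\nu},\qquad-\frac x{a\nu}-\frac{\kappa\,u(x)}{a\nu\chi}.
\]
If $0<\pi<1$, then $x\to x_*$ and $b_0-b_1=\delta$. Summing (\ref{S1}) over consecutive levels gives
\begin{equation}\label{mgf}
\frac{P(E+4k)}{P(E)}\longrightarrow(1-\pi)e^{tb_0}+\pi e^{tb_1}\qquad\text{when }4k/R\to t\in\mathbb R .
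\end{equation}

Let $\langle\cdot\rangle_E$ be the average over the configurations at $(E,M_L)$ with $n_0,n_1\ge c_1N$, and put
\[
\Xi=R\Big[\frac14\ln\frac{n_0}{n_1}-\beta_0\Big].
\]
For these configurations and $k=O(R)$, the product in (\ref{bh}) equals $(n_0/n_1)^k(1+O(k^2/N))$. For the others it is at most $N^k=e^{o(N)}$. Since $P(E)=e^{-o(N)}$, the bound (\ref{many}) controls both these other configurations and the restriction $n_1\ge k$. Thus, for $k=O(R)$ of either sign,
\begin{equation}\label{est}
\frac{P(E+4k)}{P(E)}=\big(1+O(k^2/N)\big)\,\langle e^{4k\Xi/R}\rangle_E+O(e^{-cN}).
\end{equation}

As $N\ge R^3$, we have $k^2/N\to0$. By (\ref{mgf}) and (\ref{est}), every exponential moment of $\Xi$ stays bounded, and $\Xi$ converges in law to $b_0$ or $b_1$ with weights $1-\pi$ and $\pi$. Its variance therefore tends to $\delta^2\pi(1-\pi)$. Taking $k=\pm1$ in (\ref{est}) gives
\[
16\,S''(E)=\ln\langle e^{4\Xi/R}\rangle_E+\ln\langle e^{-4\Xi/R}\rangle_E+O(1/N)
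=\frac{16}{R^2}\operatorname{Var}\Xi+O(R^{-3}).
\]
This proves (\ref{S2}), and the formula for $C_L$ follows.
\end{proof}

On the scale $R^d$ the caloric curve thus consists of two smooth branches joined by a jump. By (\ref{root}) and (\ref{S1}), the low energy branch is
\[
R(\beta^*-\beta_0)\longrightarrow\frac1\kappa\Big[u+\frac{d-1}2u_0^{1+1/d}u^{-1/d}\Big],\qquad u=u(x).
\]
Here $u$ decreases as $x$ grows. The bracket is convex in $u$, and its derivative at $u_*$ is $1-(d-1)/(2da)$. Hence this branch itself bends back, over an energy range of order $R^d$, exactly when $a<(d-1)/(2d)$. The narrow step of Theorem~\ref{T1} is present in all cases.

We now turn to the double tangent construction used in \cite{PH}. Take the least concave majorant of $S$ over the whole energy range, and a supporting line of it at $E_L$. Let $\beta_t$ be its slope. Let $Ne_1\le E_L\le Ne_2$ be the extreme levels at which it touches $S$. Put
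\[
t_0=\frac{(d+1)u_0}{2\kappa},\qquad\lambda=\frac{\kappa u_0}\chi,\qquad x_2=-a\nu t_0,\qquad x_1=x_2-\lambda .
\]

\begin{theorem}\label{T2}
As $L\to\infty$,
\[
\beta_t=\beta_0+\frac{t_0+o(1)}R,\qquad e_i=e_0+\frac{x_i+o(1)}R,\qquad e_2-e_1=\frac{\lambda+o(1)}R .
\]
The largest gap between the tangent and $S$ on $[Ne_1,Ne_2]$ is $(I_*+o(1))R^{d-1}$, where
\[
I_*=\max_{x_1\le x\le x_2}\big[I(x)+t_0x\big]+\frac{a\nu t_0^2}2\ \ge\ \frac{(x_*-x_2)^2}{2a\nu}>0 .
\]
\end{theorem}

\begin{proof}
Completing the square in $x$ gives
\begin{equation}\label{tilt}
\Psi(x,u)+tx=\frac{(x+\kappa u/\chi+a\nu t)^2}{2a\nu}-\frac{a\nu t^2}2+\frac1{2\chi}\,\Pi_{u_0}(u,\kappa t).
\end{equation}
So $I(x)+tx$ has a single minimizer if $t\ne t_0$. For $t=t_0$ its minimizers are $x_1$ and $x_2$, and the minimum is $-a\nu t_0^2/2$.

The functions $\Phi_L(x)=-R^{1-d}\ln P(E,M_L)$ converge to $I$ uniformly on bounded sets. By Lemma~\ref{L2}(c), for every $K$ there is $C_K$ such that
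\begin{equation}\label{tail}
\Phi_L(x)\ge K|x|-C_K\qquad\text{at all levels.}
\end{equation}
Write $\beta_t=\beta_0+t_L/R$. Then $-t_L$ is a slope, near $x_*$, of the convex minorant of $\Phi_L$. This minorant is locally bounded above and below, so $t_L$ is bounded. The contact points minimize $\Phi_L(x)+t_Lx$, so they are bounded by (\ref{tail}).

Along a subsequence, $t_L\to t$ and the contact points tend to minimizers $x_1'\le x_*\le x_2'$ of $I(x)+tx$. By (\ref{Ip}), $I'$ jumps downwards at $x_*$, so $x_*$ is not a minimizer. Hence $x_1'<x_*<x_2'$, which forces $t=t_0$ and $x_i'=x_i$. The formula for the gap follows from (\ref{S0}). Its lower bound is the value at $x=x_*$.
\end{proof}

In two dimensions, for example, the latent heat per spin is
\[
e_2-e_1\sim\kappa\Big(\frac{w^2}{2m_0\chi}\Big)^{1/3}L^{-2/3}.
\]
The data of \cite{PH} were compared with the scaling laws of an ordinary first order transition. Theorem~\ref{T2} shows that those laws do not hold here, and replaces them as follows.
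\begin{center}
\begin{tabular}{lccc}
&law considered in \cite{PH}&$d=2$&$d=3$\\\hline
latent heat per spin&constant&$L^{-2/3}$&$L^{-3/4}$\\
shift of $e_1$ and $e_2$&$L^{-1}$&$L^{-2/3}$&$L^{-3/4}$\\
shift of $\beta_t$&$L^{-2d}$&$L^{-2/3}$&$L^{-3/4}$\\
depth of the intruder per spin&$L^{-1}$&$L^{-4/3}$&$L^{-3/2}$
\end{tabular}
\end{center}
The last two rows confirm the exponents predicted in \cite{ZJ,ZSJ}.

\section{Droplets at fixed energy and at fixed temperature}

In three dimensions the geometric clusters of minority spins can percolate, which obscures the comparison with droplet theory \cite{PH}. The volume $V=UR^d/(2m_0)$ is defined by block averages and does not have this difficulty. We compare it in two ensembles, both with magnetization $M_L$.

\begin{theorem}\label{T3}
(a) Consider the uniform measure on configurations with energy $E$, where $x$ is bounded. For $0<\varepsilon<u_*/2$, uniformly in $E$,
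\[
\operatorname{Prob}\big(|U-u(x)|<\varepsilon\big)=\pi_L(E)+o(1),\qquad
\operatorname{Prob}(U<\varepsilon)=1-\pi_L(E)+o(1).
\]

(b) Consider the canonical ensemble at $\beta=\beta_0+t/R$, where $t$ is bounded. Then $\operatorname{Prob}(\varepsilon<U<u_0-\varepsilon)\to0$ for every $\varepsilon>0$. Moreover, there is $\hat\beta_L=\beta_0+(t_0+o(1))/R$ such that at $\beta=\hat\beta_L+s/R^d$, uniformly for bounded $s$, the specific heat per spin is
\[
\frac{\beta^2\operatorname{Var}H}N=R^{d-1}\Big[\frac{\beta_0^2\lambda^2}{4\cosh^2(\lambda s/2)}+o(1)\Big].
\]
\end{theorem}

\begin{proof}
(a) Pass to a subsequence along which $x$ converges. By (\ref{loc}), a closed interval containing no minimizer of the limiting $\Psi(x,\cdot)$ has exponentially small probability. The minimizer is $u(x)$ below $x_*$ and $0$ above it. At $x_*$ both occur, with the weights given by (\ref{logi}).

(b) The weight of $\{H=E,\ U\in J\}$ is proportional to $P_J(E,M_L)\exp(-txR^{d-1})$. By (\ref{loc}) and (\ref{tail}), $(X,U)$ concentrates near the minimizers of (\ref{tilt}), and all moments of $X$ stay bounded. These minimizers have $u=0$ or $u\ge u_0$, which proves the first claim.

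Let $\vartheta(\beta)$ be the logarithm of the odds of $\{X<x_*\}$. Then
\[
\vartheta'(\beta)=R^d\big(\langle X\,|\,X\ge x_*\rangle-\langle X\,|\,X<x_*\rangle\big)>0 .
\]
For fixed $t<t_0$ the minimizing $x$ exceeds $x_2$, and for fixed $t>t_0$ it is below $x_1$. Since $x_1<x_*<x_2$, the function $\vartheta$ vanishes at some $\hat\beta_L=\beta_0+(t_0+o(1))/R$.

Whenever $t\to t_0$, (\ref{loc}) and (\ref{tail}) show that $X$ converges in mean square to $x_1$ given $X<x_*$, and to $x_2$ given $X\ge x_*$. Thus $\vartheta'=R^d(\lambda+o(1))$, and $\vartheta(\hat\beta_L+s/R^d)=\lambda s+o(1)$. It follows that
\[
\operatorname{Var}X=\frac{\lambda^2}{4\cosh^2(\lambda s/2)}+o(1).
\]
Finally, $\operatorname{Var}H/N=R^{d-1}\operatorname{Var}X$.
\end{proof}

The smallest stable droplet volume at fixed energy is therefore smaller than at fixed temperature, by the factor $a^{d/(d+1)}<1$. Equations (\ref{psi}) and (\ref{tilt}) show why. When the energy is fixed, the variance of the background magnetization drops from $\chi N$ to $a\chi N$. It then costs more to dissolve a droplet in the background.

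\section{Conclusions}

The backbending observed in \cite{PH} occurs for every $0<m_0<1$, in every dimension $d\ge2$, once the system is large enough. The latent heat per spin nevertheless tends to zero, as $L^{-d/(d+1)}$. At the same time the barrier and the canonical specific heat per spin diverge, as $L^{d(d-1)/(d+1)}$. This reconciles the first order signatures of finite systems with the absence of latent heat in the limit \cite{Kas,Gul}.

Two energy scales are involved. The convex intruder has width of order $R^d$. Within it, the temperature falls and the droplet disappears over a range of order $R$, both following the same logistic law. All amplitudes are fixed by $m_0$, the three bulk covariances and the Wulff constant.

Our results are asymptotic, and do not give the size at which backbending first appears. They locate the centre $E_L$ of the step only up to $o(R^d)$. They concern the volume of the minus phase, not its shape, and they do not cover the changes of shape expected deep inside the coexistence region.

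\end{document}
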